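\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\FM}{\mathbf{FM}_n}
\newcommand{\We}{\mathcal{W}^n}
\newcommand{\set}[1]{\underline{\mathbf{#1}}}
\newcommand{\ev}{\mathrm{ev}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Weyl $n$-algebras and Wick ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Markarian's theorem that the factorization
homology of a Weyl $n$-algebra on a closed oriented manifold is
one-dimensional. It rests on one change of variables, which also
produces a cocycle dual to the only homology class.
\end{abstract}

\maketitle

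\section*{Introduction}

The purpose of this note is to simplify the proof of \cite[Theorem 1]{M}.
That theorem says that the factorization homology of a Weyl $n$-algebra on a
closed oriented manifold is a line, and gives its degree
(Theorem \ref{main} below).

Markarian's argument uses the spectral sequence of the filtration by powers of
the deformation parameter $h$. One makes the factorization complex of the
polynomial algebra into a commutative algebra, shows that the first
differential has order two for this product, finds it by lifting cycles
transversal to the diagonal, and concludes by degeneration after inverting $h$.
Other known routes need more theory. The earlier sketch \cite{M0} relies on a
conjectural curved Koszul duality. To apply Gwilliam's theorem on free BV
theories \cite{Gw} or Knudsen's formula for enveloping algebras \cite{Kn}, one
must first identify the Weyl algebra with an object of those theories (compare
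\cite[1.3]{GH}). Idrissi \cite[Proposition 4.17]{I} uses curved Koszul duality
to treat symplectic Poisson $n$-algebras on simply connected framed manifolds
of dimension at least four.

Our starting point is that the form $\eta$ which deforms the product is a
coboundary: $\eta=\iota^*P-p^*P$, where $P$ is a propagator. The exponential of
$P$ therefore carries the relations of the Weyl algebra to those of the
polynomial algebra, exactly and to all orders in $h$. The differential acquires
a single new term, which the chain rule turns into
$h\sum\partial_{x_l}\partial_{y_l}$. We share with \cite{M} the case $h=0$ and
this final Koszul complex, and both are worked out below. The product on the
factorization complex, the argument about the order of a differential, the
transversal lifts and the spectral sequence are no longer needed. Besides the
construction of the Fulton--MacPherson spaces, we quote only textbook de Rham
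theory.

The exponential in question is Wick ordering, a standard tool in free field
theory, see e.~g. \cite{CG}. On the circle it appears in the cocycle of Feigin,
Felder and Shoikhet \cite{FFS} and in \cite{GLL}. The closest works in method
are those of Gui and Li \cite{GL} and Gui \cite{Gu}, where Feynman diagrams give
a quasi-isomorphism from the chiral complex of a chiral Weyl algebra on a curve
to a finitely generated BV algebra. Our map $\Psi$ is a topological counterpart
of theirs. The propagator is built as in \cite{BC} and \cite{CW}.

The first section contains only definitions. In particular, it writes out a term
with the Euler form, which is left implicit in \cite{M} and is needed when the
Euler class is non-zero. In the second section we make the change of variables.
In the third we prove the theorem and write down the dual cocycle asked for in
the introduction of \cite{M}.

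\section{Factorization complex}

Fix a field $k\supset\R$ and a closed oriented smooth manifold $M$ of dimension
$n\ge1$ with a Riemannian metric. Gradings are cohomological and the Koszul sign
rule is in force. As in \cite{M}, chains are de Rham currents: $C_*(X)$ is the
complex of compactly supported currents on $X$, tensored with $k$ and negatively
graded. It is a dg-module over the smooth forms $\Omega^*(X)$.

\subsection{Fulton--MacPherson spaces}
\label{FMS}

We recall the construction from \cite{AS,S}. For a finite set $S$, let $\C(S)$
be the compactified space of configurations of distinct points $(x_i)_{i\in S}$
in $M$. It is a manifold with corners with a smooth map to $M^S$. In particular,
$\C(\set2)$ is the real oriented blow-up of the diagonal in $M^2$, where
$\set m=\{1,\dots,m\}$. Its boundary is the tangent sphere bundle $SM$.

Let $\FM(S)$ be the compactified space of configurations in $\R^n$ modulo
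translations and positive dilations. It is a point if $|S|\le1$. For $|S|\ge2$,
the analog of $\C(S)$ for $\R^n$ is $\R^n\times[0,\infty)\times\FM(S)$, the
factors being the center, the size and the shape of a configuration. Thus the
dilation $x\mapsto tx$ acts on it smoothly for all $t\ge0$.

For a map $f\colon S'\to S$, let $\C(f)$ be the bundle over $\C(S)$ with fiber
$\prod_{s\in S}\FM(f^{-1}s)$, where the $s$-th factor is formed in $T_{x_s}M$.
There are smooth maps
$$
\C(S')\xleftarrow{\ \iota\ }\C(f)\xrightarrow{\ p\ }\C(S).
$$
Here $p$ is the projection, while $\iota$ replaces each $x_s$ by the
infinitesimal configuration sitting at it, and forgets $x_s$ if $f^{-1}s$ is
empty. These maps commute with open embeddings of manifolds and with forgetting
points.

\subsection{Weyl $n$-algebra}

Let $V=\bigoplus V_j$ be a finite-dimensional $\mathbb Z$-graded vector space
with a homogeneous basis $v_\lambda$. Let
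$\omega=\sum\omega^{\lambda\nu}v_\lambda^*\otimes v_\nu^*$ be a non-degenerate
pairing of degree $1-n$, skew-symmetric in the sense appropriate to this degree:
transposition multiplies it by $(-1)^n$. (For even $n$, the factor $(-1)^{|v|}$
in $\omega(v,v')$ converts this into skew-symmetry in the unshifted sense.)

Put $A=k[V]$. Then $A^{\otimes S}$ is the polynomial algebra on $S$ copies of
$V$, and we call its polynomial degree the {\em weight}. A map $f\colon S'\to S$
gives the multiplication $\mu\colon A^{\otimes S'}\to A^{\otimes S}$. Let
$\partial^i_\lambda$ be the derivative by $v_\lambda$ in the $i$-th copy. For a
family of forms $\varphi=(\varphi_{ij})_{i,j\in S}$ on a space $X$, define an
operator on $C_*(X)\otimes A^{\otimes S}$ by
$$
\widehat\varphi=\frac12\sum_{i,j\in S}\ \sum_{\lambda,\nu}
\varphi_{ij}\,\omega^{\lambda\nu}\,\partial^i_\lambda\partial^j_\nu .
$$
Terms with $i=j$ are included. All such operators commute in the graded sense
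and lower the weight by two, so their exponentials are finite sums on every
chain.

Let $\mathfrak v$ be the invariant form of total volume one on
$\FM(\set2)=S^{n-1}$; another normalization would only rescale $h$. Its
pullbacks $\mathfrak v_{ij}$ form a family on $\FM(S)$, with
$\mathfrak v_{ii}=0$. The {\em Weyl $n$-algebra} \cite[4.1]{M} is the
deformation of $A$ in which a chain $c$ on $\FM(S)$ acts by
$a\mapsto\int_c\mu\exp(h\widehat{\mathfrak v})\,a$.

\subsection{Definition}

To perform these operations at a moving point of $M$, one extends $\mathfrak v$
to an {\em angular form}. This is an $(n-1)$-form $\eta$ on $SM$ such that
\begin{itemize}
\item its restriction to each fiber is $\mathfrak v$;
\item the antipodal map multiplies it by $(-1)^n$;
\item $d\eta=-E$, where $E$ is pulled back from $M$.
\end{itemize}
Chern's transgression form \cite{Ch} is an example, with $E$ the Euler form.

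We regard $\eta$ as a family on $\C(f)$ indexed by $S'$. If $i\ne j$ and
$f(i)=f(j)$, then $\eta_{ij}$ is the pullback under the map $\C(f)\to SM$ given
by the points $i$ and $j$. Otherwise $\eta_{ij}=0$. We regard $E$ as the family
on $\C(S)$ with $E_{ii}=x_i^*E$ and $E_{ij}=0$ for $i\ne j$.

Put
$$
T=\bigoplus_S C_*(\C(S))\otimes A^{\otimes S},\qquad
T'=\bigoplus_{f\colon S'\to S}C_*(\C(f))\otimes A^{\otimes S'},
$$
and abbreviate the maps $\iota_*\otimes1$ and $p_*\otimes\mu$ from $T'$ to $T$ to
$\iota_*$ and $p_*$. Pull families back by the rules
$(\iota^*\varphi)_{ij}=\iota^*\varphi_{ij}$ and
$(p^*\varphi)_{ij}=p^*\varphi_{f(i)f(j)}$. The Leibniz rule and the projection
formula give
\begin{equation}
[d,\widehat\varphi]=\widehat{d\varphi},\qquad
\widehat\varphi\,\iota_*=\iota_*\,\widehat{\iota^*\varphi},\qquad
\widehat\varphi\,p_*=p_*\,\widehat{p^*\varphi}.
\label{rules}
\end{equation}

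\begin{definition}
\label{def}
Let $F_h$ be the cokernel of
$$
r_h=\iota_*-p_*\exp(h\widehat\eta)\colon T'[h]\to T[h],
$$
with the differential $D=d+h\widehat E$. The {\em factorization complex}
$\int_M\We(V)$ is obtained from $F_h$ by extending scalars to $k((h))$.
\end{definition}

One may complete $h$-adically before inverting $h$, or not; the proof covers
both conventions. That $D$ descends to the cokernel is part of Proposition
\ref{wick}. For $h=0$ we get $F_0=T/r_0T'$ with the differential $d$. This is
the factorization complex of the polynomial algebra.

For framed $M$ and $\eta=\mathfrak v$, the relations $r_h$ are those of the
tensor product over the Fulton--MacPherson operad. More generally, a closed
$\eta$ is an Euler structure in the sense of \cite[4.3]{M}; then $D=d$, and the
relations are given by the formula used there. If the Euler class is non-zero,
no $\eta$ is closed and $d$ does not preserve the relations. The term
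$h\widehat E$ is then forced. Indeed, $p$ is surjective on currents, so by
induction on the weight $F_h$ is spanned by chains with all labels in $V$, and
on such chains $D$ is just the boundary. This term records the action of
rotations on the algebra. For $n=2$ that action is the divergence of polyvector
fields \cite[2.3]{M2}; compare also the tadpole in \cite{KW}.

\section{Wick ordering}

\subsection{Propagator}

Choose homogeneous closed forms $\gamma^\alpha$ representing a basis of
$H^*(M;\R)$. By Poincar\'e duality \cite[Lemma 11.22]{BT}, the class dual to the
diagonal in $M^2$ has a unique representative
$$
K=\sum\kappa_{\alpha\beta}\,\gamma^\alpha\times\gamma^\beta,
$$
and the matrix $\kappa$ is invertible. We coorient the diagonal by $x_1-x_2$.
Then the transposition $\sigma$ of $M^2$ multiplies this class, and hence $K$,
by $(-1)^n$.

Any form $\xi$ on $M^2$ gives a family $\xi_{ij}=(x_i,x_j)^*\xi$ on each
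$\C(S)$, with $i=j$ allowed. For such families $\iota^*\xi=p^*\xi$.

\begin{prop}
\label{propagator}
There are families $P$ of smooth $(n-1)$-forms on the spaces $\C(S)$ such that
\begin{equation}
\iota^*P-p^*P=\eta,\qquad dP=E-K.
\label{P}
\end{equation}
\end{prop}

\begin{proof}
Parametrize a neighborhood of the diagonal by
$(x,u)\mapsto(\exp_xu,\exp_x(-u))$. This gives a collar
$SM\times[0,\varepsilon)$ in $\C(\set2)$, on which $\sigma$ acts by the
antipodal map. Let $\rho$ be a function of $|u|$ equal to $1$ near $0$ and to
$0$ near $\varepsilon$. Then $\rho\eta$ is a smooth form on $\C(\set2)$.

The closed form $\theta=-d(\rho\eta)$ equals the pullback of $E$ near the
boundary. So it is a smooth form on $M^2$, and its restriction to the diagonal
is $E$. Its integral over each normal disk is $1$. Thus it is a Thom form and
represents the class dual to the diagonal \cite[Propositions 6.18, 6.24]{BT}.
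Write $\theta=K+d\xi$, and average $\xi$ so that $\sigma^*\xi=(-1)^n\xi$. Put
$$
P_{ij}=(\rho\eta)_{ij}+\xi_{ij}\quad(i\ne j),\qquad P_{ii}=\xi_{ii},
$$
where $(\rho\eta)_{ij}$ is pulled back along the projection
$\C(S)\to\C(\set2)$ to the points $i,j$.

For $i\ne j$ we get $dP_{ij}=-\theta_{ij}+d\xi_{ij}=-K_{ij}$, while
$dP_{ii}=E_{ii}-K_{ii}$. In $\iota^*P-p^*P$ the terms with $\xi$ cancel. So do
the terms with $\rho\eta$ when $f(i)\ne f(j)$. When $i\ne j$ and $f(i)=f(j)$,
what is left is the restriction of $\rho\eta$ to the boundary, that is
$\eta_{ij}$.
\end{proof}

\subsection{Change of variables}

\begin{prop}
\label{wick}
The automorphism $w=\exp(h\widehat P)$ of $T[h]$ induces an isomorphism of
complexes
$$
(F_h,\,D)\ \cong\ (F_0[h],\ d+h\widehat K).
$$
\end{prop}

\begin{proof}
By \eqref{rules} and \eqref{P},
\begin{align*}
w\,r_h&=\iota_*\exp(h\,\widehat{\iota^*P})
-p_*\exp(h\,\widehat{p^*P}+h\widehat\eta)
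=r_0\exp(h\,\widehat{\iota^*P}),\\
wDw^{-1}&=d-h\,\widehat{dP}+h\widehat E=d+h\widehat K.
\end{align*}
The first line shows that $w$ maps the image of $r_h$ onto the image of $r_0$.
The operator $d+h\widehat K$ preserves the latter because $\iota^*K=p^*K$. Its
square is zero because $K$ is closed and $\widehat K$ is odd.
\end{proof}

The right-hand side does not involve $\eta$, so up to isomorphism $F_h$ does not
depend on it. The same computation compares Definition \ref{def} with the framed
one over any open set $N\subset M$ with an oriented orthonormal framing. If
$\eta_0$ is the closed angular form of the framing and $\theta_0$ its Thom form,
take $P=\rho(\eta-\eta_0)+\xi$ with $d\xi=\theta-\theta_0$ on $N^2$. Then $w$
turns $\eta$ into $\eta_0$ and $D$ into $d$. These two observations are not used
below.

\section{Factorization homology}

\subsection{Polynomial algebra}

Let $U=H_*(M)\otimes V$, with $H_i(M)\otimes V_j$ in degree $j-i$. It has the
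basis $u_{\alpha\lambda}=z_\alpha\otimes v_\lambda$, where $z_\alpha$ is the
basis dual to $[\gamma^\alpha]$. Let
$X\colon A^{\otimes S}\to\Omega^*(\C(S))\otimes k[U]$ be the homomorphism of
algebras that sends $v_\lambda$ in the $i$-th copy to
$\sum_\alpha x_i^*\gamma^\alpha\otimes u_{\alpha\lambda}$. Put
$$
\ev(c\otimes a)=\int_cX(a)\in k[U].
$$
The forms $X(a)$ are closed, and $\iota^*X=p^*X\mu$, as one sees on generators.
So $\ev$ is a weight-preserving map of complexes $(F_0,d)\to(k[U],0)$.

The next statement is known in other models (\cite[4.6]{BD}, \cite{GTZ},
\cite[Proposition 4]{M}). For currents it is a Poincar\'e lemma.

\begin{prop}
\label{poly}
The map $\ev\colon(F_0,d)\to(k[U],0)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
The part of $A^{\otimes S}$ of weight $m$ is
$(\bigoplus_{g\colon\set m\to S}V^{\otimes m})_{\Sigma_m}$. Hence the part of
$F_0$ of weight $m$ is $(Q\otimes V^{\otimes m})_{\Sigma_m}$, where
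$$
Q=\bigoplus_{g\colon\set m\to S}C_*(\C(S))\Big/
\bigl((\iota_*c,\,g)\sim(p_*c,\,fg)\bigr).
$$
We may keep only surjective $g$ and $f$. Indeed, the relation for the inclusion
of the image of $g$ forgets the other points, and forgetting commutes with
$\iota$ and $p$. The maps $(x_{g(1)},\dots,x_{g(m)})\colon\C(S)\to M^m$ define
the first arrow in
$$
Q\xrightarrow{\ q\ }C_*(M^m)\to H_*(M)^{\otimes m}.
$$
The second is integration of products of the $\gamma^\alpha$, and is a
quasi-isomorphism by the theorems of de Rham and K\"unneth. The composite
induces $\ev$. As $\Sigma_m$-coinvariants are exact, it remains to treat $q$.

This is a local question on $M^m$. For an open $O\subset M^m$, define $Q(O)$ by
the same generators and relations, using currents compactly supported over $O$.
By partitions of unity, the linear duals of $Q(O)$ and $C_*(O)$ form bounded
complexes of sheaves. Their terms are modules over smooth functions, hence
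acyclic. So it is enough to check that $q$ is a quasi-isomorphism over a basis
of neighborhoods of each point of $M^m$.

Write the point as $(y_{g_0(1)},\dots,y_{g_0(m)})$, where $y=(y_b)_{b\in B}$ is a
configuration of distinct points and $g_0\colon\set m\to B$ is onto. Take small
disjoint coordinate balls $O_b$ centered at $y_b$, and put
$O=\prod_iO_{g_0(i)}$. Only those $g$ with $g_0=fg$ for some $f\colon S\to B$
contribute to $Q(O)$. Dilate all the balls by $t\in[0,1]$, leaving the fibers of
$p$ unchanged in these coordinates. This homotopy is smooth (Subsection
\ref{FMS}). It commutes with $\iota$ and $p$, by naturality for $t>0$ and by
continuity for $t=0$. So it gives a chain homotopy on $Q(O)$.

At $t=0$ the map factors smoothly as $\iota\circ s$, where $s$ takes the shapes
of the configurations in the balls and has values in $p^{-1}(y)\subset\C(f)$.
Now
$$
\iota_*s_*c\ \sim\ p_*s_*c=\Bigl(\int_c1\Bigr)[y].
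$$
Thus $c\mapsto\int_c1$ is a homotopy equivalence $Q(O)\to k$. It factors through
$q$ and the same equivalence for $C_*(O)$, so $q$ is a quasi-isomorphism over
$O$.
\end{proof}

\subsection{Weyl algebra}

\begin{theorem}[Markarian]
\label{main}
Let $M$ be a closed oriented $n$-manifold with Betti numbers $b_i$, and let
$V=\bigoplus V_j$ be finite-dimensional with a non-degenerate skew-symmetric
pairing of degree $1-n$. Then the homology of $\int_M\We(V)$ is one-dimensional
over $k((h))$ and lies in degree
$$
\sum_{i+j\ \mathrm{odd}}(j-i)\,b_i\dim V_j .
$$
\end{theorem}

\begin{proof}
Put $\delta_{\alpha\lambda}=\sum_i x_i^*\gamma^\alpha\,\partial^i_\lambda$. The
definition of $K$ and the chain rule give
$$
\widehat K=\frac12\sum\pm\,\kappa_{\alpha\beta}\,\omega^{\lambda\nu}\,
\delta_{\alpha\lambda}\delta_{\beta\nu},\qquad
\ev\circ\delta_{\alpha\lambda}
=\pm\frac{\partial}{\partial u_{\alpha\lambda}}\circ\ev .
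$$
The signs are $(-1)^{(n-|\gamma^\alpha|)|v_\lambda|}$ and
$(-1)^{|\gamma^\alpha||u_{\alpha\lambda}|}$, and depend only on
$(\alpha,\lambda)$. Hence $\ev\circ\widehat K=\Delta\circ\ev$, where $\Delta$ is
a second-order operator with constant coefficients on $k[U]$. Its matrix is
invertible because $\kappa$ and $\omega$ are. It is graded symmetric because
transposition multiplies both $K$ and $\omega$ by $(-1)^n$. As $\Delta$ has
degree one, it pairs the odd variables perfectly with the even ones. So there
are homogeneous bases $x_1,\dots,x_r$ of $U_{\mathrm{odd}}$ and $y_1,\dots,y_r$
of $U_{\mathrm{even}}$ in which
$$
\Delta=\sum_{l=1}^r\frac{\partial}{\partial x_l}\frac{\partial}{\partial y_l}.
$$

By Proposition \ref{wick} we have a map of complexes
\begin{equation}
\Psi=\ev\circ\exp(h\widehat P)\colon(F_h,D)\to(k[U][h],\,h\Delta).
\label{Psi}
\end{equation}
It is a homotopy equivalence over $k[h]$. Indeed, its cone is isomorphic to the
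cone of $\ev$ with a differential $d_0+hd_1$, where $d_1$ lowers the weight. By
Proposition \ref{poly} there is a weight-preserving operator $s$ with
$[d_0,s]=1$. The null-homotopic map $[d_0+hd_1,s]=1+h[d_1,s]$ is invertible,
since $[d_1,s]$ lowers the weight. So the cone is contractible.

Homotopy equivalences survive completion and extension of scalars, and over
$k((h))$ the factor $h$ in $h\Delta$ does not affect the homology. Finally,
$(k[U],\Delta)$ is the tensor product of the complexes
$$
x_l\,k[y_l]\to k[y_l],\qquad x_l\,\phi(y_l)\mapsto\phi'(y_l).
$$
Each of these maps is onto, with kernel $k\,x_l$. So the homology is spanned by
$x_1\cdots x_r$. The degree of this monomial is the sum of the degrees of a
basis of $U_{\mathrm{odd}}$, which is the stated number.
\end{proof}

\subsection{Cocycle}

The monomial $x_1\cdots x_r$ does not occur in any element of the image of
$\Delta$. Therefore the coefficient of $x_1\cdots x_r$ in \eqref{Psi} is a
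cocycle on $\int_M\We(V)$, and it does not vanish on the only homology class.
This is an explicit formula for the dual class, for every $n$ and $M$.

\begin{example}
Let $M=\R/\mathbb Z$ and let $V$ lie in degree $0$. Take $1$ and $dt$ for the
forms $\gamma^\alpha$, so that $K=dt_1-dt_2$. Equations \eqref{P} are solved by
$P_{ii}=0$ and $P_{ij}=\frac12-(t_i-t_j)$ for $0<t_i-t_j<1$. Up to
normalization, this is the kernel in the cocycle of \cite{FFS}. The odd part of
$U$ is $H_1(M)\otimes V$, so the class has degree $-\dim V$, as it should for
the Hochschild homology of the usual Weyl algebra.
\end{example}

\end{document}
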